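\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\sm}{\mathsf m}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\fake}{\mathrm{fake}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
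\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}

\title[A criterion for confluence in quantum $K$-theory]
{A necessary and sufficient condition for confluence in quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14N35, 39A45}
\thanks{{\em Key words and phrases:} quantum $K$-theory, $J$-function, confluence, cotangent sums}

\begin{document}

\begin{abstract}
For an arbitrary smooth projective variety, we prove that the rescaled small $K$-theoretic $J$-function has a limit as $q\to1$ if and only if it vanishes in every curve class of negative anticanonical degree. The limit is then the small cohomological $J$-function. Milanov and Roquefeuil had proved confluence when the anticanonical bundle is nef. Our criterion shows that confluence holds for all varieties of dimension at most three, and that it fails for some varieties in every higher dimension. We also obtain the corresponding criterion for the big $J$-function and the $q$-difference system, and show that on any variety a canonical correction of the input restores confluence.
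\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Foreword}

Throughout, $X$ is a connected smooth complex projective variety of dimension $D$. We use the Chern character to identify the topological $K$-group $K^0(X)\otimes\CC$ with $H:=H^{\rm even}(X;\CC)$. Choose a homogeneous basis $\phi_a\in H^{2|\phi_a|}(X;\QQ)$. Its dual basis for the Poincar\'e pairing is denoted by $\phi^a$, so that $\Phi^a=\phi^a/\td(X)$ is its dual basis for the Euler pairing.

Curve classes $d$ are effective classes in $H_2(X;\ZZ)$ modulo torsion, and $Q^d$ is the corresponding Novikov monomial. We write $c_1(d)=\int_dc_1(T_X)$ and call $d$ \emph{negative} if $c_1(d)<0$. The moduli space of genus-0 stable maps is $X_{0,n,d}$, its cotangent lines are $L_i$, and $\psi_i=c_1(L_i)$. Brackets $\langle\cdots\rangle$ denote cohomological Gromov--Witten (GW) invariants, and $\langle\cdots\rangle^K$ the $K$-theoretic invariants of Givental and Lee \cite{Lee}.

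\begin{definition}\label{def:J}
For an $H$-valued polynomial $\bt(q)$ and for $t=\sum_at^a\phi_a$, put
\begin{align*}
\cJ(\bt)&=1-q+\bt(q)+\sum_{n,d,a}\frac{Q^d}{n!}
\Big\langle\frac{\phi_a}{1-qL},\bt(L),\dots,\bt(L)\Big\rangle^K_{0,n+1,d}\Phi^a,\\
\cJ^{\coh}(t)&=-z+t+\sum_{n,d,a}\frac{Q^d}{n!}
\Big\langle\frac{\phi_a}{-z-\psi},t,\dots,t\Big\rangle_{0,n+1,d}\phi^a.
\end{align*}
The \emph{big} $J$-functions are $\cJ(t)$ and $\cJ^{\coh}(t)$. The \emph{small} ones are
\[
J=\sum_dJ_d(q)Q^d:=\cJ(0),\qquad J^{\coh}=\sum_dJ_d^{\coh}(z)Q^d:=\cJ^{\coh}(0).
\]
\end{definition}

The \emph{grade} of a monomial $\phi_bQ^dt^\alpha$ is $|\phi_b|+c_1(d)+\sum_a\alpha_a(1-|\phi_a|)$. Let $\rho$ be the rescaling that multiplies each monomial of grade $k$ by $(q-1)^k$. In particular, with $\deg\phi_a=|\phi_a|\phi_a$,
\[
\widetilde J:=(q-1)^{-1}\rho(J)=(q-1)^{\deg-1}\sum_d(q-1)^{c_1(d)}J_d(q)Q^d.
\]
All limits are taken coefficient by coefficient. We say that $J$ is \emph{confluent} if $\widetilde J\to J^{\coh}|_{z=1}$ as $q\to1$.

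Confluence was investigated by Roquefeuil \cite{Ro} for projective spaces and by Wen \cite{Wen} for the quintic threefold. Milanov and Roquefeuil \cite{MR} proved that $J$ is confluent whenever $-K_X$ is nef. Their proof uses the Riemann--Roch theorem of Givental and Tonita \cite{GT}. Related comparisons between quantum $K$-invariants and Gopakumar--Vafa type invariants are due to Chou and Lee \cite{CL} for Calabi--Yau threefolds and to Chou \cite{Chou} for semi-positive varieties. Our main result decides the question of confluence with no hypothesis on $X$.

\begin{theorem*}[Theorem \ref{thm:main}]
For every smooth projective variety $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\widetilde J$ has a limit as $q\to1$;
\item[(b)] $J$ is confluent;
\item[(c)] $J_d=0$ for every negative class $d$.
\end{enumerate}
\end{theorem*}

If $-K_X$ is nef there are no negative classes, and we recover the theorem of \cite{MR}. Condition (c) can often be tested in cohomology. If $D\le5$, or if $H$ is generated by divisors, it is equivalent to the vanishing of $J_d^{\coh}$ for all negative $d$ (Theorem \ref{thm:coh}). This gives the following cases.

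\begin{corollary*}[Corollary \ref{cor:examples}]
If $D\le3$, then $J$ is confluent. If $X\subset\PP^{D+1}$ is a smooth hypersurface of degree $k$, then $\widetilde J$ has no limit exactly when $D+3\le k\le2D-1$. For every $D\ge4$ there is a toric manifold of Picard rank $2$ for which $\widetilde J$ has no limit.
\end{corollary*}

Milanov and Roquefeuil also expected the $q$-difference system of quantum $K$-theory to degenerate to the quantum differential equation \cite[Section 3.4]{MR}. The fundamental solution of this system is the operator $T=\sum_dT_d(q)Q^d$ given by $T\phi_a=\partial\cJ(t)/\partial t^a|_{t=0}$.

\begin{theorem*}[Theorem \ref{thm:system}]
After rescaling, each of the big $J$-function, the fundamental solution and the $q$-difference system converges to its cohomological counterpart if and only if $T_d=0$ for every negative class $d$.
\end{theorem*}

This condition holds if $-K_X$ is nef or if $D\le3$. Finally, Theorem \ref{thm:counter} gives, for every $X$, a canonical input $\bt$ for which $\cJ(\bt)$ has the expected limit.

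The main difficulty is to prove that (a) implies (c). The $m$-fold covers of a curve create poles of $J$ at the $m$-th roots of unity. For a negative curve, the existence of the limit forces the sum of the principal parts to vanish at $q=1$ to an order proportional to $m$. For classes of extremal slope, we show that this contradicts the integrality of the $K$-theoretic invariants. To exclude accidental vanishing of the principal parts, we prove that the cotangent sums occurring in them are algebraically independent.

\subsection{Plan of the paper}

Section \ref{sec:roots} recalls the results of Givental and Tonita and derives a recursion for principal parts that is uniform in the root of unity. Section \ref{sec:arith} contains the two arithmetic ingredients. The main theorem is proved in Section \ref{sec:small}, and its extensions in Section \ref{sec:system}. Section \ref{sec:examples} gives the cohomological criteria and the examples.

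\section{The $J$-function near roots of unity}\label{sec:roots}

The goal of this section is Proposition \ref{prop:S}, which expresses the poles of $J$ in terms of its coefficients of lower degree.

\subsection{Weights}

Fix an ample line bundle and let $|d|$ be its degree on $d$. The \emph{size} of $Q^dt^\alpha$ is $|d|+\sum_a\alpha_a$. There are finitely many monomials of each size. Put $F^k=\bigoplus_{i\ge k}H^{2i}(X;\CC)$.

Each correlator in $\cJ(\bt)$ is a rational function of $q$ that vanishes at infinity and has poles only at roots of unity \cite{GT}. It is therefore the sum of its principal parts. We denote by $\tau(\bt)$ the sum of the principal parts of $\cJ(\bt)$ at the roots of unity other than $1$, and put $\tau=\tau(0)$. Define $T^{\coh}$ from $\cJ^{\coh}$ in the same way as $T$ from $\cJ$. The string equation gives
\[
J=(1-q)\,T1,\qquad J^{\coh}=-z\,T^{\coh}1.
\]

We expand functions of $q$ at $q=1$ by setting $q=e^z$. The \emph{weight} of $z^k$ times a monomial is $k$ plus the grade of the monomial. An endomorphism of $H$ that shifts the complex degree by $i$ has grade $i$. This extends grade, weight and $\rho$ to operator-valued series. A series has weight (or grade) $\ge w$ if all its terms do.

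Since $q-1=z+O(z^2)$, the condition of having weight $\ge w$ can be read equally well from the expansion in $q-1$. For a series $Y$ we therefore have
\begin{equation}\label{eq:limit}
(q-1)^{-w}\rho(Y)\text{ has a limit as }q\to1\iff Y\text{ has weight}\ge w,
\end{equation}
and the limit is the weight $w$ part of $Y$ evaluated at $z=1$.

\subsection{The fake $J$-function}\label{ssec:fake}

Let $\bu\in H[\![z]\!][\![Q,t]\!]$ vanish at $Q=t=0$. The fake $J$-function is $\cJ^{\fake}(\bu)=1-q+\bu+\cP(\bu)$, where
\begin{equation}\label{eq:fake}
\cP(\bu)=\sum_{n,d}\frac{Q^d}{n!\,\td(X)}\,\ev_{1*}\left(
\frac{\td(T^{\rm vir})\prod_{i=2}^{n+1}\ev_i^*\bu(\psi_i)}{1-qe^{\psi_1}}
\cap[X_{0,n+1,d}]^{\rm vir}\right).
\end{equation}
Here $T^{\rm vir}$ is the virtual tangent bundle. The coefficients of $\cP(\bu)$ are polynomials in $(1-q)^{-1}$ without constant term. We need the following known facts.

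\begin{enumerate}
\item[(F1)] The expansion of $\cJ(\bt)$ at $q=1$ is $\cJ^{\fake}(\bt+\tau(\bt))$. See \cite[Proposition 1]{GT}.
\item[(F2)] The image of $\cJ^{\fake}$ is an overruled cone. In particular its tangent spaces are $\CC[\![z]\!][\![Q]\!]$-modules. See \cite[Section 5]{GT}.
\item[(F3)] Each fake invariant of degree $d$, that is, each integral occurring in \eqref{eq:fake}, is a linear combination of products of genus-0 cohomological descendant invariants whose degrees add up to $d$. This follows from the formula of Coates and Givental \cite{CG}, recalled in \cite[Section 5]{GT}.
\end{enumerate}

Define $M=\sum_dM_d(z)Q^d$ by
\[
M\phi=\frac{d}{d\epsilon}\cJ^{\fake}(\tau+\epsilon\phi)\Big|_{\epsilon=0},\qquad\phi\in H.
\]
The tangent space to the fake cone at $J=\cJ^{\fake}(\tau)$ is $M\cdot H[\![z]\!][\![Q]\!]$. Indeed, it contains this module by (F2), and both spaces project isomorphically onto $H[\![z]\!][\![Q]\!]$, as one sees modulo $Q$.

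The next lemma is the dimension count of \cite[Section 3.4]{MR}.

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item[(a)] If $\bu$ has weight $\ge1$, then so does $\cP(\bu)$. If $\bu-t$ has weight $\ge2$, then the weight $1$ part of $\cJ^{\fake}(\bu)$ is $\cJ^{\coh}(t)$. The case $t=0$ is included.
\item[(b)] If $\tau$ has weight $\ge1$, then $M$ has weight $\ge0$. If $\tau$ has weight $\ge2$, then the weight $0$ part of $M$ is $T^{\coh}$.
\item[(c)] The terms of size $n$ in $\cP(\bu)$ depend only on the terms of size $<n$ in $\bu$. The terms of size $n$ in $M$ depend only on the terms of size $\le n$ in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The virtual dimension of $X_{0,n+1,d}$ is $D-2+n+c_1(d)$. Hence the operation $Q^d\ev_{1*}(\,\cdot\,\cap[X_{0,n+1,d}]^{\rm vir})$ shifts weights by $2-n$. The factor $(1-qe^{\psi_1})^{-1}$ equals $(-z-\psi_1)^{-1}$ plus terms of weight $\ge0$, and the Todd classes equal $1$ plus terms of positive weight.

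Thus insertions of weights $w_1,\dots,w_n$ produce a series of weight $\ge1+\sum_i(w_i-1)$. Its part of exactly that weight is the corresponding cohomological correlator. This proves (a) and (b). Part (c) holds because the terms of \eqref{eq:fake} with $d=0$ have at least two insertions of $\bu$.
\end{proof}

\subsection{The adelic characterization}

From now on $\zeta$ denotes a root of unity and $m$ its order. Let $B_j$ be the Bernoulli polynomials and $\Li_s(x)=\sum_{r\ge1}x^r/r^s$, a rational function for integers $s\le0$. For $j\ge0$ and $l\ge1$ put
\begin{equation}\label{eq:s}
s_{j,l}(\zeta)=\sum_{k=1}^{m-1}B_{j+1}(k/m)\,\Li_{1-j-l}(\zeta^k).
\end{equation}
Since $\Li_{1-n}$ has a pole of order $n$ at $1$ and no other pole, $s_{j,l}(\zeta)=O(m^{j+l+1})$. Moreover $s_{j,l}=0$ for even $l$. To see this, replace $k$ by $m-k$ and use $B_{j+1}(1-y)=(-1)^{j+1}B_{j+1}(y)$ and $\Li_{1-n}(1/x)=(-1)^n\Li_{1-n}(x)$ for $n\ge2$.

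\begin{theorem}[Givental--Tonita \cite{GT}; see {\cite[Theorem 2.1]{To}, \cite[Theorem 1]{Gi}}]\label{thm:adelic}
For every root of unity $\zeta\ne1$,
\[
\cJ(t)\big|_{q=\zeta e^{z/m}}\ \in\ \Delta_\zeta(z)\,m^{\deg}\,M(mz,Q^m)\cdot H[\![z]\!][\![Q,t]\!].
\]
Here $Q^m$ stands for the substitution $Q^d\mapsto Q^{md}$, and
\begin{equation}\label{eq:Delta}
\Delta_\zeta(z)=\exp\sum_{j\ge0}\sum_{l=1}^D\frac{(-1)^l}{(j+1)!}
\big(b_{j,l}(m)-s_{j,l}(\zeta)\big)\ch_l(T_X)\,z^j
\end{equation}
for certain polynomials $b_{j,l}$ with $b_{j,l}(1)=0$.
\end{theorem}

Let us explain how \eqref{eq:Delta} is obtained from the cited formulas, where $\zeta$ is called $\zeta^{-1}$ and $m^{\deg}$ is the Adams operation. Up to an invertible scalar series, the operator there is the Euler--Maclaurin expansion at $q=\zeta e^{z/m}$ of
\[
\prod_x\prod_{r\ge r_0}\frac{1-e^{-mx}q^{m^2r}}{1-e^{-x}q^r}
=\prod_x\prod_{k=1}^{m-1}\prod_{r\ge0}
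\frac{1-\zeta^ke^{-x+(r+r_0)z}}{1-\zeta^ke^{-x+(r+k/m)z}},
\]
where $x$ runs over the Chern roots of $T_X$. The products in \cite{GT} start at $r_0=1$, while the sums printed in \cite{Gi,To} correspond to $r_0=0$. Nothing below depends on this normalization. The expansion is given by the rule
\[
\sum_{r\ge0}\varphi\big(u+(r+y)z\big)=-\sum_{j\ge-1}\frac{B_{j+1}(y)}{(j+1)!}\,z^j\varphi^{(j)}(u),
\qquad\varphi(u)=\Li_1(\zeta^ke^u).
\]
The terms with $j=-1$ cancel. Discarding scalars, we get \eqref{eq:Delta} with
\[
b_{j,l}(m)=B_{j+1}(r_0)\sum_{k=1}^{m-1}\Li_{1-j-l}(\zeta^k)
=-B_{j+1}(r_0)\,\frac{d^{j+l}}{du^{j+l}}\log\frac{1-e^{mu}}{1-e^u}\Big|_{u=0}.
\]
This is a polynomial in $m$ that vanishes at $m=1$.

\subsection{A uniform recursion}

Introduce the ring
\[
\cR=\CC[\sm^{\pm1},\ \mathsf s_{j,l}\ :\ j\ge0,\ l\ge1\text{ odd}]
\]
in independent variables, all of weight $0$. A superscript $\zeta$ denotes the evaluation $\sm\mapsto m$, $\mathsf s_{j,l}\mapsto s_{j,l}(\zeta)$. Formula \eqref{eq:Delta} defines one series $\Delta\in H\otimes\cR[\![z]\!]$ with $\Delta^\zeta=\Delta_\zeta$ for all $\zeta\neq1$, and $\Delta^\zeta=1$ for $\zeta=1$. We write $[\,\cdot\,]_-$ for the principal part at $z=0$.

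\begin{proposition}\label{prop:S}
There is a series $S=\sum_\beta S_\beta(z)Q^\beta$, with $S_0=1$ and $S_\beta\in z^{-1}\End(H)\otimes\cR[z^{-1}]$ for $\beta\ne0$, that has the following properties.
\begin{enumerate}
\item[(a)] Let $f=\sum_df_d(q)Q^d$ be $J$, or $T\phi$ with $\phi\in H$. For all $d$ and all roots of unity $\zeta$,
\begin{equation}\label{eq:rec}
\sum_{m\beta+\gamma=d}\big[S_\beta^\zeta(z)\,f_\gamma(\zeta e^{z/m})\big]_-=0.
\end{equation}
For $\zeta\ne1$ the same holds with $f=\cJ(t)$.
\item[(b)] Let $\beta\ne0$. If the terms of $\tau$ of size $\le|\beta|$ have weight $\ge1$, then the coefficients of $S_\beta$ map $F^k$ to $F^{k+1-c_1(\beta)}$ for all $k$. If these terms have weight $\ge2$, then the coefficients also map $1$ to $F^{2-c_1(\beta)}$.
\item[(c)] If $M_d=0$ for all negative $d$ with $|d|\le n$, then the same is true of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
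Put $N=\Delta\,\sm^{\deg}M(\sm z,Q)^{-1}\sm^{-\deg}\Delta^{-1}$. There is a unique factorization $N=RS$ in which $S$ has the stated form, $R_0=1$, and $R$ has no negative powers of $z$. It is obtained recursively from
\[
R_d+S_d=N_d-\sum_{d'+d''=d,\ d',d''\ne0}R_{d'}S_{d''}.
\]
Part (c) follows, because a sum of non-negative classes is non-negative.

For $\zeta\ne1$, Theorem \ref{thm:adelic} says that $N^\zeta(z,Q^m)\cJ(t)|_{q=\zeta e^{z/m}}$ is regular at $z=0$. We may replace $N$ by $S=R^{-1}N$, which gives \eqref{eq:rec} for $\cJ(t)$. Its constant and linear terms in $t$ give \eqref{eq:rec} for $J$ and $T\phi$. By (F1), the vectors $T\phi$ are tangent to the fake cone at $J$. So the same argument applies to $T\phi$, and to $J=(1-q)T1$, when $\zeta=1$. This proves (a).

For (b), discard all terms of size $>|\beta|$. By Lemma \ref{lem:dim}, $N$ has weight $\ge0$, and the recursion shows that $R$ and $S$ do too. Since $S_\beta$ contains only negative powers of $z$, the series $Q^\beta S_\beta$ has grade $\ge1$. This is the first assertion.

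A term of $Q^\beta S_\beta1$ of grade exactly $1$ must have weight $0$ and be proportional to $z^{-1}$. Suppose that $\tau$ has weight $\ge2$. Since $\Delta-1$ has weight $\ge1$, the weight $0$ part of $N$ is $\sm^{\deg}T^{\coh}(\sm z,Q)^{-1}\sm^{-\deg}$. This has the form $1+O(z^{-1})$, so by uniqueness it is also the weight $0$ part of $S$. As $T^{\coh}1=-J^{\coh}/z=1+O(z^{-2})$, it sends $1$ to $1+O(z^{-2})$. Hence there is no term of grade $1$.
\end{proof}

\section{Two arithmetic results}\label{sec:arith}

This section is independent of GW theory.

\subsection{Algebraic independence of cotangent sums}

The numbers \eqref{eq:s} are cotangent sums of the kind attached to Eisenstein series of odd weight; see Bettin and Conrey \cite{BC}. Behaviour at roots of unity was used earlier by Pupyrev to prove independence results for these series; see \cite[Section 5]{Zu}. We need the following statement.

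\begin{proposition}\label{prop:dense}
If $G\in\cR[x]$ is non-zero, then $G^\zeta(\zeta)\ne0$ for infinitely many roots of unity $\zeta$.
\end{proposition}

Write $\{y\}$ for the fractional part of $y$. For $j\ge0$ and odd $l\geq 1$ with $(j,l)\ne(0,1)$, consider the bounded right-continuous functions
\[
g_{j,l}(y)=\sum_{a\ge1}\frac{B_{j+1}(\{ay\})}{a^{j+l}},\qquad y\in\mathbb R.
\]
If $u/v$ is a reduced fraction, then the periodic sequence $B_1(\{au/v\})$ has mean $-1/(2v)$. Therefore
\begin{equation}\label{eq:mean}
\sum_{1\le a<A}\frac{B_1(\{au/v\})}{a}=-\frac{\log A}{2v}+O(1)\qquad(A\to\infty).
\end{equation}

\begin{lemma}\label{lem:g}
The functions $g_{j,l}$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
We use three properties of these functions.
\begin{enumerate}
\item[(i)] For $j\ge1$, the function $g_{j,l}$ is continuous. The function $g_{0,l}$ jumps at a reduced fraction $u/v$ by $-c_lv^{-l}$, where $c_l=\sum_{a\ge1}a^{-l}$.
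\item[(ii)] For $j\ge1$ and $(j,l)\ne(1,1)$, the function $g_{j,l}$ is Lipschitz and has right derivative $(j+1)g_{j-1,l}$.
\item[(iii)] As $\epsilon\downarrow0$, we have $g_{1,1}(u/v+\epsilon)-g_{1,1}(u/v)=v^{-1}\epsilon\log\epsilon+O(\epsilon)$.
\end{enumerate}
The first two follow term by term. In (iii), the terms with $a\ge1/(v\epsilon)$ contribute $O(\epsilon)$. Each remaining term equals $2\epsilon B_1(\{au/v\})/a+\epsilon^2$, so \eqref{eq:mean} applies.

Let $I$ be the ideal of polynomial relations among the $g_{j,l}$, written in variables $y_{j,l}$. Divide the variables into the layers
\[
Y_n=\{y_{n+1,1}\}\cup\{y_{n,l}:l\ge3\},\qquad n\ge0.
\]
Let $I_n\subset I$ consist of the relations that involve only the layers $Y_n,Y_{n+1},\dots$. We claim that the coefficients of any $G\in I_n$, viewed as a polynomial in the variables of $Y_n$, lie in $I_{n+1}$. This implies $I=0$, since a non-zero relation would lead to a non-zero constant relation. We will use the following observation: a vector space of polynomials that is stable under multiplication by a variable $y$ and under $\partial/\partial y$ contains the coefficients in $y$ of all its elements.

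First let $n=0$. Suppose that $G\in I$ involves no $y_{0,l'}$ with $l'<l$. The left limits of $g=(g_{j,l})$ also satisfy $G$. By (i) and Taylor's formula,
\[
0=-c_lv^{-l}\Big(\frac{\partial G}{\partial y_{0,l}}\big(g(u/v)\big)+O(v^{-1})\Big)
\]
uniformly in $u/v$. Every real number is a limit from the right of fractions with $v\to\infty$. Hence $\partial G/\partial y_{0,l}\in I$. Applying the observation for $l=3,5,\dots$ in turn, we reduce to relations that involve no $y_{0,l}$.

For such a relation, (ii) and (iii) give
\[
0=G\big(g(u/v+\epsilon)\big)-G\big(g(u/v)\big)
=v^{-1}\epsilon\log\epsilon\ \frac{\partial G}{\partial y_{1,1}}\big(g(u/v)\big)+O(\epsilon).
\]
So the partial derivative vanishes at all rational points, and it lies in $I$ by right continuity. This proves the claim for $n=0$.

Now let $n\ge1$ and $G\in I_n$. By (ii), taking the right derivative gives
\[
\sum_{j,l}(j+1)\,y_{j-1,l}\,\frac{\partial G}{\partial y_{j,l}}\in I_{n-1}.
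\]
The claim for $n-1$ shows that $\partial G/\partial y_{j,l}\in I_n$ whenever $y_{j,l}\in Y_n$. The observation then gives the claim for $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Write $\zeta=e^{2\pi ih/m}$, choose $h'$ with $hh'\equiv1\pmod m$, and put $n=j+l$. For real $y\notin\ZZ$ and $n\ge2$ we have the classical formula
\[
\Li_{1-n}(e^{2\pi iy})=\frac{(n-1)!}{(-2\pi i)^n}\sum_{c\in\ZZ}(y+c)^{-n}.
\]
For $n=1$ it holds with symmetric summation, up to an additive constant. The constant does not affect \eqref{eq:s}, because $\sum_{k=1}^{m-1}B_1(k/m)=0$. Substitute this formula in \eqref{eq:s}, put $a=kh+cm$, and pair $a$ with $-a$. For odd $l$ we obtain
\[
s_{j,l}(\zeta)=\frac{2(n-1)!}{(-2\pi i)^n}\,m^n\,\sigma_{j,l}(\zeta),\qquad
\sigma_{j,l}(\zeta)=\sum_{a\ge1,\ m\nmid a}\frac{B_{j+1}(\{ah'/m\})}{a^n}.
\]
Passing from the $s_{j,l}$ to the $\sigma_{j,l}$ is an invertible change of variables in $\cR$. Thus
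\[
G^\zeta(\zeta)=\sum_{e,e'}m^e\,\sigma_{0,1}(\zeta)^{e'}\,G_{e,e'}\big(\zeta,\sigma'(\zeta)\big),
\]
where $\sigma'$ collects the $\sigma_{j,l}$ with $(j,l)\ne(0,1)$, and the polynomials $G_{e,e'}$ are not all zero. Fix the lexicographically largest $(e,e')$ with $G_{e,e'}\ne0$. Suppose that $G^\zeta(\zeta)=0$ for all but finitely many $\zeta$.

Fix a reduced fraction $u/v$ and a prime $p\nmid v$. The equation $vh'-um=p$ has integer solutions with $m\to+\infty$ and $p\nmid m$. They satisfy $\gcd(h',m)=1$, so they determine roots of unity $\zeta$ as above. We have $ph=v+p'm$ for an integer $p'$, and $p\nmid p'$ because $p\nmid v$. Along a subsequence, $\zeta$ therefore tends to a primitive $p$-th root of unity $\xi$.

Since $h'/m=u/v+p/(vm)$ decreases to $u/v$, we have $\sigma'(\zeta)\to g(u/v)$. Furthermore,
\[
\sigma_{0,1}(\zeta)=-\frac{\log m}{2v}+O(1).
\]
Indeed, for $a<m/p$ we have $\{ah'/m\}=\{au/v\}+ap/(vm)$, and \eqref{eq:mean} applies. The range $m/p\le a\le m$ contributes $O(1)$. So does the range $a>m$, by Abel summation, since the numerators are bounded and $m$-periodic with mean zero.

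Dividing $G^\zeta(\zeta)=0$ by $m^e\sigma_{0,1}(\zeta)^{e'}$ and passing to the limit, we get $G_{e,e'}(\xi,g(u/v))=0$. As $p$ varies, $\xi$ takes infinitely many values. Hence $G_{e,e'}(x,g(y))=0$ for all $x$ and all rational $y$, and then for all real $y$ by right continuity. This contradicts Lemma \ref{lem:g}.
\end{proof}

\subsection{Integer polynomials with a zero of high order}

The next lemma is a weak form of known bounds \cite{BEK}. We include the classical proof by cyclotomic norms (compare \cite{Boyd}).

\begin{lemma}\label{lem:poly}
Fix $c,C>0$ and let $n$ be sufficiently large. Suppose that $U\in\ZZ[q]$ has degree $\le Cn$, satisfies $|U|\le n^C$ on the unit circle, and vanishes at $q=1$ to order $\ge cn$. Then $U=0$.
\end{lemma}

\begin{proof}
Write $U=(1-q)^rU_1$ with $r\ge cn$ and $U_1\in\ZZ[q]$. For a prime $p$, the product of the values of $U$ at the primitive $p$-th roots of unity is an integer divisible by $p^r\ge2^{cn}$. Its absolute value is at most $n^{Cp}$, so it is zero if $p\le n^{2/3}$.

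Thus $U$ is divisible by the $p$-th cyclotomic polynomial for all primes $p\le n^{2/3}$. By Chebyshev's estimate, the degrees of these polynomials add up to at least a constant times $n^{4/3}/\log n$. This exceeds $Cn$.
\end{proof}

\section{Confluence of the small $K$-theoretic $J$-function}\label{sec:small}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
For every smooth projective variety $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\widetilde J$ has a limit as $q\to1$;
\item[(b)] $\widetilde J$ tends to $J^{\coh}|_{z=1}$ as $q\to1$;
\item[(c)] $J_d=0$ for every negative class $d$.
\end{enumerate}
\end{theorem}

\subsection{The classes that occur in the recursion}

Fix $\phi\in H^{\rm even}(X;\QQ)$ and put $f=T\phi$. Only $\phi=1$ is needed for Theorem \ref{thm:main}. Let $\Supp f=\{d:f_d\ne0\}$, and let $W_\gamma\subset H$ be the span of the values of $f_\gamma$. Define
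\[
E=E(\phi)=\{\beta\ne0\ :\ S_\beta|_{W_\gamma}\ne0\text{ for some }\gamma\}.
\]
A non-zero term of \eqref{eq:rec} has $\beta\in E\cup\{0\}$ and $\gamma\in\Supp f$.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] Every non-zero class in $\Supp f$ is a sum of elements of $E$.
\item[(b)] For each $\beta\in E$ there are a class $\gamma$ and a sequence of identities
\[
m_i\beta+\gamma=m_i\beta_i+\gamma_i,\qquad\beta_i\in E\cup\{0\},\quad\gamma_i\in\Supp f,
\]
in which $m_i\to\infty$ and the $\gamma_i$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\ne0$ and $f_d\ne0$, then $f_d$ has a pole at some $\zeta$. By \eqref{eq:rec}, we have $d=m\beta+\gamma$ with $\beta\in E$ and $\gamma\in\Supp f$. Part (a) follows by induction on $|d|$.

For (b), choose $\gamma$ with $S_\beta|_{W_\gamma}\ne0$, and let $\Theta z^{-k}$ be the most singular term of this restriction. The element $\Theta f_\gamma(x)$ of $H\otimes\cR\otimes\CC(x)$ is non-zero. After clearing denominators, Proposition \ref{prop:dense} gives infinitely many $\zeta$, not poles of $f_\gamma$, with $\Theta^\zeta f_\gamma(\zeta)\ne0$. This vector is the coefficient of $z^{-k}$ in $S^\zeta_\beta(z)f_\gamma(\zeta e^{z/m})$.

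For each such $\zeta$, the sum \eqref{eq:rec} with $d=m\beta+\gamma$ must contain a second non-zero term, indexed by some $(\beta',\gamma')$. The difference $\gamma'-\gamma=m(\beta-\beta')$ is non-zero and divisible by $m$. As $m$ is unbounded, infinitely many distinct $\gamma'$ occur.
\end{proof}

\begin{corollary}\label{cor:E}
The set $\Supp f$ contains a negative class if and only if $E$ does.
\end{corollary}

\begin{proof}
One implication is Lemma \ref{lem:E}(a). Suppose that $E$ contains a negative class and $\Supp f$ does not. Apply Lemma \ref{lem:E}(b) to a negative $\beta\in E$ with $|\beta|$ minimal. For large $i$ the class $m_i\beta+\gamma$ is negative, so $\beta_i$ is negative. Then $|\beta_i|\ge|\beta|$, and hence $|\gamma_i|\le|\gamma|$. This leaves finitely many choices for $\gamma_i$, a contradiction.
\end{proof}

\subsection{Negative classes obstruct the limit}

\begin{proposition}\label{prop:nec}
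If $J$ has weight $\ge1$ and $f=T\phi$ has weight $\ge0$, then $\Supp f$ contains no negative class.
\end{proposition}

\begin{proof}
In the expansion of $J-(1-q)$ in powers of $q-1$, the non-negative powers add up to $\tau$. So $\tau$ has weight $\ge1$, and Proposition \ref{prop:S}(b) applies to every $\beta\neq0$. In particular $c_1(\beta)\ge1-D$ for all $\beta\in E$. By Corollary \ref{cor:E}, it suffices to derive a contradiction from the assumption that $E$ contains a negative class.

\emph{Step 1: the extremal slope.} On $E$ we have $-c_1(\beta)/|\beta|\le D/|\beta|$. Hence the ratio $-c_1(\beta)/|\beta|$ attains a maximum $\mu>0$ on $E$. Put
\[
\nu(d)=c_1(d)+\mu|d|.
\]
This function is additive and takes values in a discrete subgroup of $\QQ$. It is non-negative on $E$, and so on $\Supp f$, and it vanishes at some element of $E$. For each $\lambda$, only finitely many $\beta\in E$ satisfy $\nu(\beta)\le\lambda$, because then $\mu|\beta|\le\lambda+D$.

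Apply Lemma \ref{lem:E}(b) to a class $\beta\in E$ with $\nu(\beta)=0$. We get infinitely many $\gamma_i\in\Supp f$ with $\nu(\gamma_i)\le\nu(\gamma)$. So there is a least $\lambda$ for which
\[
\Sigma=\{d\in\Supp f:\nu(d)=\lambda\}
\]
is infinite. Let $k$ be the least integer such that $f_d$ has a non-zero component in $H^{2k}$ for infinitely many $d\in\Sigma$. Choose a basis vector $\phi_a\in H^{2k}$ whose coefficient $\varphi_d(q)$ in $f_d$ is non-zero for infinitely many $d\in\Sigma$. We will show that $\varphi_d=0$ when $d\in\Sigma$ and $n=|d|$ is large.

\emph{Step 2: the poles of $\varphi_d$.} Let $\Gamma$ be the set of $\gamma\in\Supp f$ such that either $\nu(\gamma)<\lambda$, or $\nu(\gamma)=\lambda$ and $W_\gamma\not\subset F^k$. By the choice of $\lambda$ and $k$, this set is finite.

Let $d\in\Sigma$, and consider a term of \eqref{eq:rec} with $\beta\ne0$ and non-zero $\phi_a$-component. We have $m\nu(\beta)+\nu(\gamma)=\lambda$, so $\nu(\beta)\le\lambda$ and $\nu(\gamma)\le\lambda$. If $\nu(\gamma)=\lambda$, then $\nu(\beta)=0$ and $\beta$ is negative. In that case $S_\beta$ maps $F^k$ to $F^{k+2}$, and hence $W_\gamma\not\subset F^k$. Thus $\gamma\in\Gamma$ in all cases.

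The pair $(\beta,\gamma)$ therefore belongs to a finite set independent of $d$. It determines $m=(n-|\gamma|)/|\beta|$, which is at most $n$ and tends to infinity with $n$. For large $n$, the poles of the finitely many functions $f_\gamma$ lie at distance at least a constant times $1/m$ from $\zeta$. So each Taylor coefficient of $f_\gamma(\zeta e^{z/m})$ grows at most polynomially in $m$. The same is true of the coefficients of $S_\beta^\zeta$, because $s_{j,l}(\zeta)=O(m^{j+l+1})$.

Substitute $z=m\log(q/\zeta)$ in \eqref{eq:rec}, and recall that $\varphi_d$ is the sum of its principal parts. We find an integer $C$, independent of $d$, such that for large $n$
\begin{equation}\label{eq:partial}
\varphi_d(q)=\sum_{m\in\mathcal M_d}\ \sum_{\zeta\text{ of order }m}\ \sum_{r=1}^C\frac{c_{\zeta,r}}{(q-\zeta)^r},
\qquad|c_{\zeta,r}|\le n^C,
\end{equation}
where $\mathcal M_d\subset\{1,\dots,n\}$ has at most $C$ elements.

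\emph{Step 3: integrality.} The $K$-theoretic GW invariants of integral classes are integers. Hence there is an integer $N_0>0$, independent of $d$, with $N_0\varphi_d\in\ZZ[\![q]\!]$. By \eqref{eq:partial},
\[
U_d(q)=N_0\,\varphi_d(q)\prod_{m\in\mathcal M_d}(1-q^m)^C
\]
is a polynomial with integer coefficients and of degree at most $C^2n$. On the unit circle we have $|1-q^m|\le\min(2,m|q-\zeta|)$, so $|U_d|$ is bounded there by a fixed power of $n$. Finally, since $f$ has weight $\ge0$, the function $\varphi_d$ vanishes at $q=1$ to order at least
\[
-k-c_1(d)=\mu n-\lambda-k.
\]
Lemma \ref{lem:poly} gives $U_d=0$ for large $n$. This contradicts the choice of $\phi_a$.
\end{proof}

\subsection{Existence of the limit}

The following induction extends the one in \cite[Section 3.4]{MR}.

\begin{proposition}\label{prop:suf}
\begin{enumerate}
\item[(a)] If $E(1)$ contains no negative class, then $J$ has weight $\ge1$, and its weight $1$ part is $J^{\coh}$.
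\item[(b)] If $S_\beta=0$ for all negative $\beta$, then $\cJ(t)$ has weight $\ge1$, and its weight $1$ part is $\cJ^{\coh}(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases together, setting $t=0$ in case (a). Write $\cJ(t)=1-q+t+Y$. We prove by induction on the size that $Y$ has grade $\ge2$. Assume this for sizes $<n$. Taking principal parts preserves the grade, so $\tau(t)$ and $\tau$ have weight $\ge2$ in sizes $<n$. It is enough to examine each principal part of the terms of size $n$.

By (F1), the principal part at $q=1$ is $\cP(t+\tau(t))$. Its terms of size $n$ have weight $\ge1$ by Lemma \ref{lem:dim}. They contain only negative powers of $q-1$, so they have grade $\ge2$.

By \eqref{eq:rec}, the principal part at $\zeta\ne1$ is that of
\[
-\sum_{\beta\ne0}Q^{m\beta}S_\beta^\zeta(z)\,(1-q+t+Y)\big|_{q=\zeta e^{z/m}}.
\]
Negative classes $\beta$ do not contribute, by hypothesis. Since $m\ge2$, the terms of size $n$ involve only classes with $|\beta|<n$ and terms of $Y$ of size $<n$. For these $\beta$ we have $mc_1(\beta)\ge c_1(\beta)$. Proposition \ref{prop:S}(b) shows that $Q^{m\beta}S_\beta$ has grade $\ge1$ and that $Q^{m\beta}S_\beta1$ has grade $\ge2$. As $t+Y$ has grade $\ge1$ in sizes $<n$, the induction is complete.

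It follows that $\tau(t)$ has weight $\ge2$. Now apply (F1) and Lemma \ref{lem:dim}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a). Assume (a). By \eqref{eq:limit}, $J$ has weight $\ge1$, so $T1=J/(1-q)$ has weight $\ge0$. Proposition \ref{prop:nec} with $\phi=1$ gives (c).

Assume (c). By Corollary \ref{cor:E}, the set $E(1)$ contains no negative class. Proposition \ref{prop:suf}(a) and \eqref{eq:limit} give (b).
\end{proof}

\section{Confluence of the big $J$-function and of the $q$-difference system}\label{sec:system}

We now apply the same results to all the columns of $T$. We then explain how to correct $J$ when it is not confluent.

\subsection{The $q$-difference system}

Let $P$ be a line bundle, put $p=c_1(P)$, and define $\partial_pQ^d=(\int_dp)Q^d$. The operator $A_P$ is defined by
\begin{equation}\label{eq:qde}
P^{-1}q^{\partial_p}T=TA_P.
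\end{equation}
These equations form the $q$-difference system of quantum $K$-theory \cite{GT,IMT}. Their cohomological counterpart is the quantum differential equation
\begin{equation}\label{eq:de}
(p-z\partial_p)T^{\coh}=T^{\coh}\circ(p\,\star),
\end{equation}
where $\star$ is the small quantum product.

\begin{theorem}\label{thm:system}
For every smooth projective variety, the following are equivalent. All limits are taken as $q\to1$.
\begin{enumerate}
\item[(a)] $T_d=0$ for every negative class $d$.
\item[(b)] $(q-1)^{-1}\rho(\cJ(t))$ tends to $\cJ^{\coh}(t)|_{z=1}$.
\item[(c)] $\rho(T)$ tends to $T^{\coh}|_{z=1}$.
\item[(d)] $(q-1)^{-1}\rho(1-A_P)$ tends to $c_1(P)\,\star$ for every line bundle $P$.
\item[(e)] $(q-1)^{-1}\rho(1-A_P)$ has a limit for some ample line bundle $P$.
\item[(f)] $\rho(T)$ has a limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By Corollary \ref{cor:E}, no set $E(\phi)$ contains a negative class. Since $\phi\in W_0$, we get $S_\beta=0$ for all negative $\beta$. Proposition \ref{prop:suf}(b) gives (b). Taking the terms linear in $t$ gives (c).

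Assume (c). We have $P^{-1}q^{\partial_p}=e^{-(p-z\partial_p)}$, and $p-z\partial_p$ raises weights by $1$. By \eqref{eq:qde} and \eqref{eq:de}, $1-A_P$ equals $p\,\star$ plus terms of weight $\ge2$. This is (d), and (d) implies (e).

Assume (e), so that $1-A_P$ has weight $\ge1$. Suppose that (f) fails. Choose $d$ with $|d|$ minimal such that $Q^dT_d$ has a term of negative weight. Let $Y\ne0$ be its part of lowest weight $w<0$. Compare the terms of class $d$ and weight $w+1$ in
\[
(1-e^{z\partial_p-p})T=T(1-A_P).
\]
Since $A_P=P^{-1}$ modulo $Q$, we get $pY-Yp=z(\int_dp)Y$. The commutator with $p$ is nilpotent and $\int_dp>0$, so $Y=0$. This contradiction proves (f).

Finally, (f) implies (a), by Proposition \ref{prop:nec} applied to each $\phi_a$.
\end{proof}

\begin{corollary}
Under these conditions, the big quantum $K$-product $\phi_a\bullet\phi_b$ equals the big quantum product $\phi_a\star_t\phi_b$ plus terms of grade $>|\phi_a|+|\phi_b|$.
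\end{corollary}

\begin{proof}
Write $\partial_\phi$ for the derivative in $t$ along $\phi$. The products are determined by
\[
(1-q)\partial_{\phi_a}\partial_{\phi_b}\cJ=\partial_{\phi_a\bullet\phi_b}\cJ,\qquad
-z\,\partial_{\phi_a}\partial_{\phi_b}\cJ^{\coh}=\partial_{\phi_a\star_t\phi_b}\cJ^{\coh};
\]
see \cite[Section 2.4]{IMT}. By (b), the operator $\phi\mapsto\partial_\phi\cJ$ and its inverse have weight $\ge0$, and their weight $0$ parts are the cohomological ones. Apply the inverse to the first identity and take the part of lowest weight.
\end{proof}

\subsection{Restoring confluence by a change of input}

\begin{theorem}\label{thm:counter}
For every smooth projective variety there is a unique $\bt\in H[q][\![Q]\!]$ that is a sum of terms $c\,\phi_a(q-1)^kQ^d$ of weight $\le1$ with $d\ne0$, and that satisfies
\[
\lim_{q\to1}(q-1)^{-1}\rho(\cJ(\bt))=J^{\coh}|_{z=1}.
\]
It is zero if and only if $J_d=0$ for all negative $d$.
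\end{theorem}

\begin{proof}
The displayed limit holds if and only if $\bu=\bt+\tau(\bt)$ has weight $\ge2$. Sufficiency follows from (F1) and Lemma \ref{lem:dim}(a). For necessity, note that $\bu$ is the part of $\cJ(\bt)-(1-q)$ with non-negative powers of $q-1$, while $J^{\coh}+z$ has only negative powers of $z$.

The coefficient of $Q^d$ in $\tau(\bt)$ depends only on the terms of $\bt$ of size $<|d|$. So $\bt$ is determined recursively: its part of class $d$ must cancel the finitely many terms of class $d$ and weight $\le1$ in the expansion of $\tau(\bt)$ in $q-1$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section{Cohomological criteria and examples}\label{sec:examples}

It remains to relate our conditions to ordinary GW invariants.

\subsection{Cohomological criteria}

\begin{theorem}\label{thm:coh}
Each of the following conditions implies the next.
\begin{enumerate}
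\item[(a)] All invariants $\langle\phi_{a_1},\dots,\phi_{a_n}\rangle_{0,n,d}$ with $d$ negative vanish.
\item[(b)] The equivalent conditions of Theorem \ref{thm:system} hold.
\item[(c)] The equivalent conditions of Theorem \ref{thm:main} hold.
\item[(d)] $J_d^{\coh}=0$ for every negative class $d$.
\end{enumerate}
If $D\le5$, or if the ring $H$ is generated by divisor classes, then all four are equivalent.
\end{theorem}

\begin{proof}
Assume (a). A genus-0 descendant invariant of degree $d$ is a linear combination of products of primary invariants whose degrees add up to $d$ \cite{KM}. Together with (F3), this shows that the fake invariants vanish in negative degrees.

We prove $T_d=0$ for negative $d$ by induction on $n=|d|$. By the inductive hypothesis, $\tau$ contains no negative class of size $<n$. The same then holds for $M$, and for $S$ by Proposition \ref{prop:S}(c). If $d=m\beta+\gamma$ is negative, then $\beta$ or $\gamma$ is negative. When $m\ge2$ and $\beta\ne0$, both have size $<n$. So \eqref{eq:rec} shows that $T_d$ has no pole other than $q=1$.

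Consequently $\tau$, $M$ and $S$ contain no negative class of size $\le n$. Now \eqref{eq:rec} with $m=1$ shows that $T_d$ has no pole at all, so $T_d=0$. This proves (b).

Clearly (b) implies (c). Conditions (b) and (c) of Theorem \ref{thm:main} together imply (d).

Assume (d), that is, the one-point descendant invariants vanish in negative degrees. If $H$ is generated by divisors, the reconstruction theorem of Lee and Pandharipande \cite{LP} expresses each invariant of degree $d$ through products of one-point descendant invariants whose degrees add up to $d$. This gives (a).

Suppose instead that $D\le5$ and $d$ is negative. By the fundamental class and divisor axioms, we may assume that all insertions satisfy $|\phi_{a_i}|\ge2$. A non-zero invariant then has
\[
\sum_i(|\phi_{a_i}|-1)=D-3+c_1(d)\le1,
\]
so it has at most one insertion. If it has none, insert an ample divisor. In both cases it vanishes by (d).
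\end{proof}

We do not know whether (d) implies (a) for every $X$. Theorems \ref{thm:main} and \ref{thm:system} do not depend on this question.

\subsection{Examples}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(a)] If $D\le3$, then all the conditions of Theorem \ref{thm:coh} hold.
\item[(b)] Let $X\subset\PP^{D+1}$ be a smooth hypersurface of degree $k$. If $D+3\le k\le2D-1$, then $\widetilde J$ has no limit. For all other $k$, the conditions of Theorem \ref{thm:coh} hold.
\item[(c)] Let $X=\PP(\cO\oplus\cO(-1)^{\oplus(D-1)})$ be the projective completion of the bundle $\cO(-1)^{\oplus(D-1)}$ over $\PP^1$. If $D\ge4$, then $\widetilde J$ has no limit.
\end{enumerate}
\end{corollary}

\begin{proof}
The virtual class of $X_{0,n,d}$ is pulled back from that of $X_{0,0,d}$. Hence all invariants of degree $d\neq0$ vanish if $D-3+c_1(d)<0$. This proves (a).

In (b) we may assume $D\ge4$. Curve classes are then determined by their degree $e$, and $c_1(e)=e(D+2-k)$. If $k\le D+2$, there are no negative classes. If $k\ge2D$, then $D-3+c_1(e)<0$ for all $e\ge1$.

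In the remaining range, the scheme $Z$ of lines on a general $X$ is non-empty and smooth of the expected dimension $v=2D-1-k$ \cite{BV}. Let $h$ be the hyperplane class and $\theta$ the Pl\"ucker class. On the universal line $X_{0,1,1}\to Z$ we have $\psi=\theta-2h$, and therefore
\[
\big\langle h(\psi+2h)^v\big\rangle_{0,1,1}=\int_Z\theta^v>0.
\]
By deformation invariance this holds for every smooth $X$ of degree $k$. The class of a line is negative, so condition (d) of Theorem \ref{thm:coh} fails.

For (c), let $C$ be the zero section, $p_1$ the class of a fibre, and $p_2$ the nef class of the divisor at infinity. The curve $C$ is the intersection of $D-1$ divisors of class $p_2-p_1$. Each component of a curve of class $e[C]$ has $p_2$-degree $0$. It therefore meets these divisors negatively, and so equals $C$. The normal bundle of $C$ has no cohomology, and hence $\langle p_1\rangle_{0,1,[C]}=1$. Since $c_1([C])=3-D<0$, condition (d) fails again.
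\end{proof}

\begin{remark}
For $D=4$ in (c), one can see directly that $J$ is not confluent. Take $d=2[C]$. The stable maps are the double covers $y^2=a+bx+cx^2$ of $C$. The fibre of $\ev_1$ over $x=0$ is the weighted projective stack $\PP(1,2,2)$ with coordinates $(y,b,c)$. On it, $L_1=\cO(1)$ and the virtual structure sheaf is $(1-\cO(1))^3$. Therefore, modulo $F^4$,
\[
J_d\equiv[C]\sum_{r\ge0}q^r\chi\big(\cO(r)(1-\cO(1))^3\big)
=[C]\sum_{r\ge0}(-1)^r(r+4)q^r=\frac{4+3q}{(1+q)^2}\,[C].
\]
The monomial $[C]Q^d$ has grade $1$, so its coefficient in $\widetilde J$ tends to $7/4$. On the other hand, $J_d^{\coh}=0$, because $D-3+c_1(d)=-1$.
\end{remark}

\end{document}
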